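\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Guess}[Thm]{Guess}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\per}{per}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[An obstruction to a dimension formula for MTV's]{A motivic obstruction to Chapoton's \\ dimension formula for multiple $T$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

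\begin{abstract}
We prove an inequality linking the dimensions of the spaces of motivic multiple $T$-values in different weights. It comes from a rotation of order four of $\mathbb{P}^1\setminus\{0,\pm1,\infty\}$ and from the freeness of the motivic Lie algebra. We deduce that the formula which Chapoton proposed for these dimensions fails motivically in weight at most $23$. For the real numbers themselves, the formula is therefore incompatible with the period conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{multiple $T$-values} (MTV's) of Kaneko and Tsumura \cite{KT} are the sums
\[
T(k_1,\ldots,k_d)\coloneqq 2^d\sum_{\substack{0<m_1<\cdots<m_d\\ m_i\equiv i \bmod 2}}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}\,.
\]
An index $(k_1,\ldots,k_d)$ of positive integers
\begin{itemize}
\item has weight $k_1+\cdots+k_d$,
\item has depth $d$,
\item is admissible if $k_d\geq2$, which is the condition for convergence.
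\end{itemize}
Like multiple zeta values, MTV's are iterated integrals from $0$ to $1$ of two differential forms, here $\dd z/z$ and $2\,\dd z/(1-z^2)$. They satisfy the same shuffle product and duality formulas, and they span a subalgebra of the algebra of alternating multiple zeta values.

Write $\cT_n\subset\mathbb{R}$ for the $\Q$-span of the MTV's of weight $n$, with $\cT_0=\Q$. Numerical experiments led Kaneko and Tsumura \cite[\S2]{KT} to the following conjectural table.
\begin{equation}\label{eqn:table}
\begin{array}{c|cccccccccccccccc}
n&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
\dim\cT_n&1&0&1&1&2&2&4&5&9&10&19&23&42&49&91&110
\end{array}
\end{equation}
They observed that each entry of positive even weight is the sum of the two before it. In the odd weights $5,7,\ldots,15$ the entry falls short of this sum by $1,1,4,6,16,30$. Looking for an analogue of Zagier's dimension conjecture, Chapoton noticed that these six numbers can be computed from earlier entries of the same table. This gave the following formula, which he offers as a guess rather than a conjecture.

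\begin{Guess}[Chapoton, \S2.2, \cite{Chapoton}]\label{guess}
Define $A_0=1$, $A_1=0$, $A_2=A_3=1$ and, for $j\geq2$,
\[
A_{2j}=A_{2j-1}+A_{2j-2}\,,\qquad A_{2j+1}=A_{2j}+A_{2j-1}-A_j\,(A_{j-1}+A_{j-2})\,.
\]
Then $\dim\cT_n=A_n$ for all $n$.
\end{Guess}

The sequence $A_n$ reproduces all of \eqref{eqn:table}, and in weights $16,\ldots,23$ it continues
\[
201,\ 230,\ 431,\ 521,\ 952,\ 1112,\ 2064,\ 2509\,.
\]
Our main result, Theorem~\ref{thm:fail}, shows that these numbers cannot all be correct for motivic MTV's.\medskip

Dimension formulas of this kind have a motivic form, from which the questions of transcendence have been removed. Let $\cH=\bigoplus_n\cH_n$ be the algebra of motivic alternating multiple zeta values \cite{Deligne,Glanois}. It is spanned by the motivic lifts $I^\mot(0;z_1,\ldots,z_n;1)$, for $z_i\in\{0,\pm1\}$, of the regularized integrals
\[
I(0;z_1,\ldots,z_n;1)=\int_{0<t_1<\cdots<t_n<1}\frac{\dd t_1}{t_1-z_1}\cdots\frac{\dd t_n}{t_n-z_n}\,.
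\]
For an admissible index, the motivic MTV is
\begin{equation}\label{eqn:Tmot}
T^\mot(k_1,\ldots,k_d)\coloneqq(-1)^d\sum_{\eta_i\in\{\pm1\}}\eta_1\cdots\eta_d\,I^\mot(0;\eta_1,\{0\}^{k_1-1},\ldots,\eta_d,\{0\}^{k_d-1};1)\,,
\end{equation}
where $\{0\}^k$ stands for $k$ zeros. Let $\cT^\mot_n\subset\cH_n$ be the span of those of weight $n$, and put
\[
\cT^\mot\coloneqq\bigoplus_{n\geq0}\cT^\mot_n\,,\qquad d_n\coloneqq\dim\cT_n^\mot\,.
\]
The period map $\per\colon\cH\to\mathbb{R}$ sends $\cT^\mot_n$ onto $\cT_n$, so $\dim\cT_n\leq d_n$. The period conjecture asserts that $\per$ is injective, in which case equality holds.

Murakami \cite{Murakami} and Xu and Zhao \cite{XuZhao} have used motivic methods to study which individual MTV's descend to multiple zeta values. The dimension problem for Hoffman's multiple $t$-values, a different subalgebra of $\cH$, was studied motivically by Charlton \cite{Charlton}. We follow Glanois \cite{Glanois} in describing a subalgebra of $\cH$ by the derivations which annihilate it. In her setting these form an ideal of the motivic Lie algebra. For $\cT^\mot$ we prove a weaker property, that they are normalized by all elements of even weight, and this already restricts the sequence $d_n$.

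\medskip
The restriction is easiest to state in terms of two auxiliary sequences.

\subsection*{Euler exponents} There are unique integers $a_1,a_2,\ldots$ such that
\begin{equation}\label{eqn:euler}
(1-t^2)\sum_{n\geq0}d_nt^n=\prod_{n\geq1}(1-t^n)^{-a_n}\,.
\end{equation}
The exponent $a_n$ depends only on $d_0,\ldots,d_n$. We will see that the $a_n$ count polynomial generators of $\cT^\mot$, with the generator $T^\mot(2)$ left out.

\subsection*{The odd part} Keeping only the factors of odd weight in \eqref{eqn:euler}, we define $o_0,o_1,\ldots$ by
\begin{equation}\label{eqn:odd}
\sum_{n\geq0}o_nt^n\coloneqq\prod_{n\text{ odd}}(1-t^n)^{-a_n}\,.
\end{equation}
Thus $o_n$ counts the monomials of weight $n$ in the generators of odd weight.

\begin{Thm}[Odd-part inequality]\label{thm:ineq}
For every $n\geq1$, we have
\[
o_n\leq o_{n-1}+o_{n-3}+o_{n-5}+\cdots\,,
\]
where the sum stops at $o_1$ or $o_0$.
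\end{Thm}

For example, suppose that $d_0,\ldots,d_{15}$ are given by \eqref{eqn:table}. Then $(a_1,a_3,\ldots,a_{15})=(0,1,1,2,2,5,8,16)$ and
\[
(o_0,o_1,\ldots,o_{15})=(1,0,0,1,0,1,1,2,1,3,3,6,5,11,11,22)\,.
\]
The inequality is an equality for every odd $n$ from $3$ to $15$; for $n=15$ it reads $22=11+5+3+1+1+0+0+1$. So the numerical table passes the test. Its continuation by Guess~\ref{guess} does not.

\begin{Thm}[Failure of the dimension formula]\label{thm:fail}
If $d_n=A_n$ for all $n\leq21$, then
\[
d_{23}\leq2506<2509=A_{23}\,.
\]
In particular, Guess~\ref{guess} is false for motivic multiple $T$-values.
\end{Thm}

\begin{Cor}[Real multiple $T$-values]\label{cor:real}
If $\dim\cT_n=A_n$ for all $n\leq23$, then the period map is not injective on $\cT^\mot_n$ for some $n\leq21$. Hence Guess~\ref{guess} and the period conjecture cannot both be true.
\end{Cor}

\begin{Rem}[What remains open]
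Theorems~\ref{thm:ineq} and~\ref{thm:fail} are unconditional, but for the real numbers we refute Guess~\ref{guess} only under the period conjecture. The argument does not determine the true values of $d_n$, nor the first weight in which $d_n\neq A_n$. It also leaves open the conjecture of Kaneko and Tsumura that every multiple zeta value is a linear combination of MTV's. Chapoton mentions that a different dimension formula is proposed in \cite[Remark 2.2]{KT}; we do not examine that one.
\end{Rem}

Section~\ref{sec:app} applies Theorem~\ref{thm:ineq} to Chapoton's sequence, and deduces Theorem~\ref{thm:fail} and Corollary~\ref{cor:real} by a computation which can be checked by hand. Section~\ref{sec:recap} collects the known facts about the motivic Galois action and free Lie algebras that we use. Theorem~\ref{thm:ineq} is proved in Section~\ref{sec:proof}.

\section{Application to Chapoton's sequence}\label{sec:app}

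Let $a'_n$ and $o'_n$ be the numbers defined by \eqref{eqn:euler} and \eqref{eqn:odd} with $A_n$ in place of $d_n$.

\subsection{Evaluation of the Euler exponents}
Put $m_n\coloneqq A_n-A_{n-2}$, where $A_{-1}=A_{-2}=0$, and $c_n\coloneqq\sum_{j\mid n}j\,a'_j$. The logarithmic derivative of \eqref{eqn:euler} gives the recursion
\[
c_n=n\,m_n-\sum_{j=1}^{n-1}c_j\,m_{n-j}\,.
\]
Since $m_1=m_2=0$, we have $a'_1=a'_2=0$. The next values are
\[
\begin{array}{c|cccccccccccc}
n&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
m_n&1&1&1&2&3&5&5&10&13&23&26&49\\
c_n&3&4&5&9&14&28&21&55&55&145&104&308\\
a'_n&1&1&1&1&2&3&2&5&5&11&8&21
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
n&15&16&17&18&19&20&21&22&23\\ \hline
m_n&61&110&120&230&291&521&591&1112&1397\\
c_n&248&748&340&1467&1083&3779&1760&7689&5244\\
a'_n&16&45&20&80&57&186&83&347&228
\end{array}
\]

\subsection{Evaluation of the odd part}
By \eqref{eqn:odd}, the number $o'_n$ is a sum over the partitions of $n$ into odd parts $\geq3$. A partition in which $j$ occurs $r_j$ times contributes $\prod_j\binom{a'_j+r_j-1}{r_j}$. We have $o'_0=1$ and $o'_2=o'_4=0$. For the other even weights up to $22$, sorting by the number of parts gives
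\[
\begin{array}{c|ccccccccc}
n&6&8&10&12&14&16&18&20&22\\ \hline
\text{two parts}&1&1&3&4&10&17&37&62&140\\
\text{four parts}&0&0&0&1&1&3&5&13&24\\
\text{six parts}&0&0&0&0&0&0&1&1&3\\ \hline
o'_n&1&1&3&5&11&20&43&76&167
\end{array}
\]
and therefore
\begin{equation}\label{eqn:even}
o'_{22}+o'_{20}+\cdots+o'_2+o'_0=328\,.
\end{equation}

In weight $23$, the partitions with three parts are
\[
(3,3,17),\ (3,5,15),\ (3,7,13),\ (3,9,11),\ (5,5,13),\ (5,7,11),\ (5,9,9),\ (7,7,9)\,,
\]
and they contribute $20+16+16+10+8+10+3+6=89$. Those with five parts are
\[
(3,3,3,3,11),\ (3,3,3,5,9),\ (3,3,3,7,7),\ (3,3,5,5,7),\ (3,5,5,5,5)\,,
\]
and they contribute $5+2+3+2+1=13$. The single partition with seven parts contributes $1$. Hence
\begin{equation}\label{eqn:23}
o'_{23}=a'_{23}+103=331\,.
\end{equation}

\subsection{The contradiction in weight $23$}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
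Suppose that $d_n=A_n$ for $n\leq21$. Then $a_n=a'_n$ for $n\leq21$. So $o_n=o'_n$ for $n\leq22$, and $o_{23}=a_{23}+103$ by \eqref{eqn:23}. Theorem~\ref{thm:ineq} and \eqref{eqn:even} give $a_{23}+103\leq328$, that is,
\[
a_{23}\leq225=a'_{23}-3\,.
\]
Comparing the two Euler products, we find
\[
\sum_{n\geq0}d_nt^n\equiv\big(1+(a_{22}-a'_{22})t^{22}+(a_{23}-a'_{23})t^{23}\big)\sum_{n\geq0}A_nt^n\pmod{t^{24}}\,.
\]
As $A_0=1$ and $A_1=0$, it follows that $d_{23}=A_{23}+a_{23}-a'_{23}\leq2506$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
If $\per$ were injective on $\cT^\mot_n$ for all $n\leq21$, we would have $d_n=A_n$ in this range. Theorem~\ref{thm:fail} would then give $\dim\cT_{23}\leq d_{23}<A_{23}$, contrary to the hypothesis.
\end{proof}

\section{Recap of the motivic Galois action and free Lie algebras}\label{sec:recap}

Nothing in this section is new. The motivic statements are due to Deligne and Goncharov \cite[\S\S2, 4, 5]{DG} and to Deligne \cite{Deligne}. We use them in the language of motivic periods, as in \cite{Brown,Glanois}.

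\subsection{The action on the fundamental groupoid}
Let $\fu=\bigoplus_{n\geq1}\fu_n$ be the graded Lie algebra of the unipotent radical of the de Rham Galois group of mixed Tate motives over $\mathbb{Z}[\frac12]$. It is free, with one generator in each odd weight $1,3,5,\ldots$.

Put $S\coloneqq\{0,1,\infty,-1\}$. The M\"obius transformation
\[
r(z)\coloneqq\frac{1+z}{1-z}
\]
has order four, and permutes $S$ as $0\mapsto1\mapsto\infty\mapsto-1\mapsto0$. As base points on $\mathbb{P}^1\setminus S$ we take the tangent vector $v_0=\partial/\partial z$ at $0$, and its images $v_1,v_\infty,v_{-1}$ under the powers of $r$. They have good reduction at all odd primes, so $\fu$ acts on the de Rham fundamental groupoid with these base points.

For all $a,b\in S$, the completed linear span of the de Rham paths from $v_a$ to $v_b$ is canonically
\[
R\coloneqq\Q\langle\!\langle e_0,e_1,e_{-1}\rangle\!\rangle\,,\qquad\text{in which we set}\quad e_\infty\coloneqq-e_0-e_1-e_{-1}\,.
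\]
Composition of paths is multiplication in $R$. An element $\sigma\in\fu_n$ acts on this copy of $R$ by a continuous linear map $\sigma_{ab}$ which raises degrees by $n$. The maps $\sigma\mapsto\sigma_{ab}$ are representations of $\fu$, and have the following properties.

\subsubsection*{Composition of paths} For $a,b,c\in S$ and $u,u'\in R$,
\begin{equation}\label{eqn:leibniz}
\sigma_{ac}(uu')=\sigma_{ab}(u)\,u'+u\,\sigma_{bc}(u')\,.
\end{equation}

\subsubsection*{Local monodromy} For $a\in S$,
\begin{equation}\label{eqn:inertia}
\sigma_{aa}(e_a)=0\,.
\end{equation}

\subsubsection*{Functoriality} Let $r$ act on $R$ by the automorphism $e_a\mapsto e_{r(a)}$. Then
\begin{equation}\label{eqn:funct}
r\circ\sigma_{ab}=\sigma_{r(a)r(b)}\circ r\,.
\end{equation}

\subsubsection*{Signs of the tangent vectors} The maps $\sigma_{ab}$ do not change when a tangent vector is replaced by its negative, because $-1$ is a root of unity.

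\subsection{Motivic alternating multiple zeta values}
The Lie algebra $\fu$ acts on $\cH$ by derivations, and $\fu_n$ lowers the weight by $n$. Write $\cU(\fu)$ for the enveloping algebra. Its graded dual $\cU(\fu)^\vee$ is a polynomial algebra, on which $\fu$ acts by the transpose of multiplication on one side.

\begin{Thm}[Deligne, \cite{Deligne}; see also \cite{Glanois}]\label{thm:deligne}
There is a $\fu$-equivariant isomorphism of graded algebras
\[
\cH\cong\cU(\fu)^\vee\otimes\Q[\zeta^\mot(2)]\,,
\]
where $\fu$ acts trivially on the second factor.
\end{Thm}

Let $\Phi\in\cH\langle\!\langle e_0,e_1,e_{-1}\rangle\!\rangle$ be the generating series of the motivic iterated integrals along the straight path from $v_0$ to $-v_1$. It is group-like. When $z_1\neq0$ and $z_n\neq1$, its coefficient of $e_{z_1}\cdots e_{z_n}$ is $I^\mot(0;z_1,\ldots,z_n;1)$. (The vector $v_1$ has length $2$, which alters the other coefficients only by terms involving $\log^\mot2\in\cH_1$.) The two actions of $\fu$ are related by
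\begin{equation}\label{eqn:action}
\sigma(\Phi)=\sigma_{01}(\Phi)\,.
\end{equation}
On the left $\sigma$ acts on the coefficients, and on the right $\sigma_{01}$ acts on the words. Some conventions put an overall sign in \eqref{eqn:action}, which makes no difference below.

\subsection{Subalgebras of free Lie algebras}
By the Shirshov--Witt theorem \cite[\S2.2]{Reutenauer}, every Lie subalgebra of a free Lie algebra over a field is free. We need the following standard consequence.

\begin{Prop}\label{prop:witt}
Let $\fg\subset\fu$ be a graded Lie subalgebra, and put $b_n\coloneqq\dim\fu_n/\fg_n$. Then all coefficients of
\[
1-(1-t-t^3-t^5-\cdots)\prod_{n\geq1}(1-t^n)^{-b_n}
\]
are non-negative.
\end{Prop}

\begin{proof}
Since $\fg$ is free, $H_2(\fg)=0$. Since $\fg$ is also positively graded, it is then free on any graded complement to $[\fg,\fg]$. Let $g(t)$ be the Hilbert series of this complement. The Hilbert series of $\cU(\fg)$ and $\cU(\fu)$ are $(1-g(t))^{-1}$ and $(1-t-t^3-\cdots)^{-1}$. By the Poincar\'e--Birkhoff--Witt theorem,
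\[
\frac{1}{1-t-t^3-\cdots}=\frac{1}{1-g(t)}\prod_{n\geq1}(1-t^n)^{-b_n}\,.
\]
So the series in the statement is $g(t)$.
\end{proof}

\section{Proof of the odd-part inequality}\label{sec:proof}

We will construct a graded subalgebra of $\fu$ whose codimension is $a_n$ in odd weight $n$, and $0$ in even weight. Theorem~\ref{thm:ineq} will then follow from Proposition~\ref{prop:witt}.\medskip

Let $J\subset R$ be the closed two-sided ideal generated by
\[
e_0+e_\infty=-(e_1+e_{-1})\,,
\]
and denote reduction modulo $J$ by a bar. Then $R/J=\Q\langle\!\langle X,Y\rangle\!\rangle$, where
\[
X\coloneqq\overline{e}_0=-\overline{e}_\infty\,,\qquad Y\coloneqq\overline{e}_1=-\overline{e}_{-1}\,.
\]
The rotation $r$ preserves $J$, and acts on the quotient by $X\mapsto Y\mapsto-X$. In particular
\begin{equation}\label{eqn:sign}
\text{$r^2$ acts on the degree $n$ part of $R/J$ as $(-1)^n$.}
\end{equation}

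By \eqref{eqn:Tmot}, for an admissible index the coefficient of $YX^{k_1-1}\cdots YX^{k_d-1}$ in $\overline{\Phi}$ is $(-1)^d\,T^\mot(k_1,\ldots,k_d)$. The coefficients of $X$ and $Y$ lie in $\cH_1=\Q\log^\mot2$. Their periods are the regularized integrals of $\dd\log z$ and $\dd\log\frac{1-z}{1+z}$. Each of these two functions equals $1$ at one end of the path. At the other end it vanishes, with derivative $1$ along the chosen tangent vector. So both integrals are zero, and hence so are both coefficients.

Now $\overline{\Phi}$ is group-like, and the shuffle algebra on $X,Y$ is generated by $X$, $Y$ and the words which start with $Y$ and end with $X$. The span of the latter words is closed under the shuffle product. Therefore $\cT^\mot$ is a subalgebra of $\cH$, and
\begin{equation}\label{eqn:span}
\text{$\cT^\mot_n$ is spanned by the coefficients of all words of length $n$ in $\overline{\Phi}$.}
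\end{equation}

For $\sigma\in\fu_n$, put $\psi_{ab}\coloneqq\sigma_{ab}(1)$, which is homogeneous of degree $n$. From \eqref{eqn:leibniz} and \eqref{eqn:funct} we get
\begin{equation}\label{eqn:psi}
\psi_{ac}=\psi_{ab}+\psi_{bc}\,,\qquad\psi_{ba}=-\psi_{ab}\,,\qquad r(\psi_{ab})=\psi_{r(a)r(b)}\,.
\end{equation}
By \eqref{eqn:leibniz}, the map $\sigma_{00}$ is a derivation of $R$. Applying \eqref{eqn:leibniz} to the products $1\cdot e_b\cdot1$ and $1\cdot u\cdot1$, and using \eqref{eqn:inertia}, we obtain
\begin{equation}\label{eqn:der}
\sigma_{00}(e_b)=[\psi_{0b},e_b]\,,\qquad\sigma_{ab}(u)=\psi_{a0}\,u+\sigma_{00}(u)+u\,\psi_{0b}\,.
\end{equation}

These formulas identify the annihilator of the motivic MTV's.

\begin{Prop}\label{prop:ann}
For $\sigma\in\fu_n$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ annihilates $\cT^\mot$;
\item $\sigma$ annihilates $\cT^\mot_n$;
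\item $\psi_{01}\in J$;
\item $\sigma_{ab}(R)\subset J$ for all $a,b\in S$.
\end{enumerate}
\end{Prop}

\begin{proof}
Clearly (i) implies (ii).

Assume (ii). Reduce \eqref{eqn:action} modulo $J$, and compare the terms whose words have length $n$. On the left they vanish, by \eqref{eqn:span}. On the right only the constant term of $\Phi$ contributes, since $\sigma_{01}$ raises degrees by $n$, and it gives $\overline{\psi}_{01}$. This proves (iii).

Assume (iii). As $r$ preserves $J$, the last identity in \eqref{eqn:psi} shows that $\psi_{1,\infty}$ and $\psi_{\infty,-1}$ lie in $J$. The first two identities then give $\psi_{ab}\in J$ for all $a,b$. By \eqref{eqn:der}, the derivation $\sigma_{00}$ maps the generators of $R$ into $J$, so it maps all of $R$ into $J$. The second formula in \eqref{eqn:der} now gives (iv).

Finally, (iv) and \eqref{eqn:action} give $\sigma(\overline{\Phi})=0$, which is (i).
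\end{proof}

Let $\fh\subset\fu$ be the annihilator of $\cT^\mot$. It is a graded Lie subalgebra, and its codimensions are the Euler exponents.

\begin{Prop}\label{prop:count}
For every $n\geq1$, we have $a_n=\dim\fu_n/\fh_n$.
\end{Prop}

\begin{proof}
Put $b_n\coloneqq\dim\fu_n/\fh_n$ and
\[
B(t)\coloneqq\frac{1}{1-t^2}\prod_{n\geq1}(1-t^n)^{-b_n}\,.
\]
We must show that $\sum_nd_nt^n=B(t)$.

The part of $\cU(\fu)^\vee$ annihilated by $\fh$ is dual to the quotient of $\cU(\fu)$ by the one-sided ideal generated by $\fh$. By the Poincar\'e--Birkhoff--Witt theorem, this quotient has Hilbert series $\prod_n(1-t^n)^{-b_n}$. By Theorem~\ref{thm:deligne}, the part of $\cH$ annihilated by $\fh$ therefore has Hilbert series $B(t)$. It contains $\cT^\mot$, so $\sum_nd_nt^n\leq B(t)$ coefficientwise.

For the reverse inequality, consider the pairing
\[
\fu_n\times\cH_n\to\cH_0=\Q\,,\qquad(\sigma,\xi)\mapsto\sigma(\xi)\,.
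\]
It vanishes when $\xi$ is a product of two elements of positive weight. By Proposition~\ref{prop:ann}, the orthogonal complement of $\cT^\mot_n$ is exactly $\fh_n$. So $\cT^\mot_n$ contains $b_n$ elements which are linearly independent modulo products in $\cH$. Choose such elements for every $n$. None of them has weight $2$, because $\fu_2=0$. Add to them $T^\mot(2)=\frac32\zeta^\mot(2)$, which is non-zero modulo products by Theorem~\ref{thm:deligne}.

In a connected graded polynomial algebra, homogeneous elements which are linearly independent modulo products are algebraically independent. The chosen elements thus generate a subalgebra of $\cT^\mot$ with Hilbert series $B(t)$.
\end{proof}

The next step is where the parity of the weight enters.

\begin{Prop}\label{prop:normal}
If $n$ is even, then $[\fu_n,\fh]\subset\fh$.
\end{Prop}

\begin{proof}
Let $\sigma\in\fu_n$. The transformation $r^2(z)=-1/z$ exchanges $0$ and $\infty$. So \eqref{eqn:psi} gives
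\[
r^2(\psi_{0\infty})=\psi_{\infty0}=-\psi_{0\infty}\,.
\]
On the other hand, $r^2$ fixes $\overline{\psi}_{0\infty}$ by \eqref{eqn:sign}, because $n$ is even. Hence $\psi_{0\infty}\in J$. By \eqref{eqn:inertia} and \eqref{eqn:der},
\[
\sigma_{00}(e_0+e_\infty)=[\psi_{0\infty},e_\infty]\in J\,.
\]
The derivation $\sigma_{00}$ therefore preserves $J$. By \eqref{eqn:der}, so does every $\sigma_{ab}$.

Now let $\tau\in\fh$ be homogeneous, so that $\tau_{ab}(R)\subset J$ by Proposition~\ref{prop:ann}. Both $\sigma_{ab}\tau_{ab}$ and $\tau_{ab}\sigma_{ab}$ map $R$ into $J$, and hence so does $[\sigma,\tau]_{ab}$. By Proposition~\ref{prop:ann} again, $[\sigma,\tau]\in\fh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Put
\[
\fq\coloneqq\fh+\bigoplus_{n\text{ even}}\fu_n\,.
\]
Both summands are graded Lie subalgebras of $\fu$, and the second normalizes the first by Proposition~\ref{prop:normal}. So $\fq$ is a graded Lie subalgebra. Its codimension is $0$ in even weight, and by Proposition~\ref{prop:count} it is $a_n$ in odd weight $n$. Proposition~\ref{prop:witt} and \eqref{eqn:odd} show that
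\[
1-(1-t-t^3-t^5-\cdots)\sum_{n\geq0}o_nt^n
\]
has non-negative coefficients. For $n\geq1$, its coefficient of $t^n$ is $o_{n-1}+o_{n-3}+o_{n-5}+\cdots-o_n$.
\end{proof}

\end{document}
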